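\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\setlist{nosep,leftmargin=2em}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\title{\bfseries Rooted Domination and the Giant Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G^*(n,M)$ be the union of the components with the most edges in the
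uniform random graph with $n$ vertices and $M$ edges, and root it at a uniform
vertex. Lyons, Peled, and Schramm asked whether $\G^*(n,M+1)$ always dominates
$\G^*(n,M)$. We prove that it does when $n$ is large and
$(1/2+\varepsilon)n\le M\le n/\varepsilon$: the two rooted components can be
coupled so that the first embeds in the second with probability exactly one.
The unrestricted question has a negative answer, since domination fails for
some $M$ of order $n^{2/3}$. We also show that, in the range of the theorem, the
graphs cannot be coupled so that domination holds conditionally on both of
them. The proof combines a flow near the root, a rule for adding an edge that
avoids bridges, and isoperimetric inequalities for rare events.
\end{abstract}

\section{Introduction}

For finite graphs $H$ and $G$, write $H\preceq G$ if a uniform vertex $x$ of $H$
and a uniform vertex $y$ of $G$ can be coupled so that the component of $x$ is
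isomorphic to a subgraph of $G$ by a map taking $x$ to $y$. Let $G^*$ be the
union of those components of $G$ that have the largest number of edges, and let
$\G(n,M)$ be the uniform graph on $[n]$ with $M$ edges. We study the relation
\begin{equation}\label{eq:question}
  \G^*(n,M)\preceq\G^*(n,M+1).
\end{equation}
For random graphs it has two readings. We say that \eqref{eq:question} holds
\emph{in law} if the two pairs (graph, uniform root) can be coupled so that the
required embedding exists almost surely. It holds \emph{pathwise} if the two
graphs can be coupled so that $\preceq$ holds between them almost surely. The
second reading implies the first.

Exact couplings of consecutive sizes are best understood for trees. Luczak and
Winkler \cite{LW} constructed them for uniform subtrees of regular rooted trees,
and a limit gives them for uniformly rooted Cayley trees
\cite[Thm.~2.1]{LPS}. Janson \cite{Janson} showed that they fail for some
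conditioned Galton--Watson trees, and Fleurat \cite{Fleurat} obtained them for
log-concave offspring laws. Lyons, Peled, and Schramm \cite[Thm.~1.2]{LPS} used
the Cayley case to prove that the Poisson--Galton--Watson tree conditioned to
survive increases stochastically with its mean. That tree is the local limit
of the giant component. They then proposed \eqref{eq:question} as a finite
version of their monotonicity results and asked whether it holds
\cite[Section~6]{LPS}. We know of no earlier answer.

Adding a uniform edge does not prove \eqref{eq:question}. The new edge may
attach a small tree to the giant component. The root must then move to that tree
with probability of order $1/n$, and it sees less of the graph from there. This
loss has the same order as the gain from the edge. The local limit does not
decide the matter either, because exact domination also concerns global events
and events of arbitrarily small probability.

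Our principal result, Theorem~\ref{thm:main}, is that for every $\varepsilon>0$
and all large $n$, the relation \eqref{eq:question} holds in law whenever
\begin{equation}\label{eq:range}
  (1/2+\varepsilon)n\le M\le n/\varepsilon.
\end{equation}
Theorem~\ref{thm:sparse} shows that it fails in law for some $M$ of order
$n^{2/3}$, so the unrestricted question has a negative answer under either
reading. Theorem~\ref{thm:pathwise} shows that the pathwise relation fails
throughout \eqref{eq:range}.

The proof compares the probabilities of an arbitrary increasing event at $M$ and
$M+1$. When neither the event nor its complement is rare, an explicit flow shows
that the gain exceeds the loss (Section~\ref{sec:local}). The flow uses the
division of children into those with finite and infinite progeny, as does the
coupling in \cite{LPS}. Rare increasing events are handled by edge isoperimetry
(Section~\ref{sec:up}). For rare decreasing events the obstacle is that deleting
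a bridge can remove the root from the largest component. We overcome it by
adding a nonuniform edge chosen during an exploration
(Sections~\ref{sec:bridges} and~\ref{sec:down}).

\section{Rooted Components and Notation}\label{sec:notation}

Fix $0<\varepsilon<1/2$. Except in Theorem~\ref{thm:sparse}, we assume
\eqref{eq:range} and take $n$ large. The letters $c,C$ denote positive constants
that may change from line to line. All estimates are uniform in $M$ and in the
class $\mathcal A$ introduced below. Put $N=\binom n2$ and $\lambda=2M/n$, and let
\[
  \theta=1-e^{-\lambda\theta}\in(0,1),\qquad
  \mu=\lambda(1-\theta)<1,\qquad \kappa=\frac{\mu}{1-\mu}.
\]
We write $\P_j,\E_j$ for probability and expectation in $\G(n,j)$. As a rule,
$H$ has $M$ edges and $G$ has $M+1$. Double counting gives
\begin{equation}\label{eq:double}
  \E_{M+1}\sum_{f\in G}g(G-f,f)=p\,\E_M\sum_{f\notin H}g(H,f),
  \qquad p=\frac{M+1}{N-M}=\frac\lambda n+O(n^{-2}).
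\end{equation}

Fix a vertex $u$. The \emph{root component} $\C$ of a graph is the component of
$u$, rooted at $u$. Its \emph{type} $(m,e)$ records its numbers of vertices and
edges. The other $r=n-m$ vertices form the \emph{outside}. Given $\C$, the
outside is a uniform graph with the remaining number of edges. Define
\[
  w(G)=\frac{n\,\one\{u\in G^*\}}{|G^*|},
\]
where $|\cdot|$ counts vertices. Then $\E_jw=1$, and $w\ge1$ wherever $w>0$. For
fixed $\C$, the function $w$ is decreasing in the edge set of the outside.

Let $\mathcal A$ be a class of connected rooted graphs that is closed under
rooted isomorphisms and under passing to rooted supergraphs. Put
$a=\one\{\C\in\mathcal A\}$ and $b=1-a$. By symmetry, $\E_j[wa]$ is the
probability that the component of a uniform vertex of $\G^*(n,j)$, rooted there,
lies in $\mathcal A$. Our aim is
\begin{equation}\label{eq:goal}
  \E_M[wa]\le\E_{M+1}[wa],\qquad\text{equivalently}\qquad
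  \E_M[wb]\ge\E_{M+1}[wb].
\end{equation}
For a function $F$ on graphs, set
\[
  V(F)=\E_{M+1}\sum_{f\in G}|F(G)-F(G-f)|.
\]

\subsection*{External inequalities}

Bollob\'as and Thomason \cite{BT} showed that if a decreasing family of subsets
of a finite set has density $d_j$ among the $j$-subsets, then
$d_{j-1}^{\,j}\ge d_j^{\,j-1}$. Apply this to the level sets of a decreasing
function $F\ge0$. For uniform subsets $S_j$ of size $j$, we obtain
\begin{equation}\label{eq:shadow}
  \E F(S_{j-1})\ge \P(F(S_j)>0)^{-1/j}\,\E F(S_j).
\end{equation}

Let $j\in\{M,M+1\}$, and let $S'$ arise from $S\sim\G(n,j)$ by exchanging a
uniform edge for a uniform nonedge. The logarithmic Sobolev inequality of Lee and
Yau \cite{LY}, applied to the indicator of a set $\mathcal B$ of density $d$,
states that
$d\log(1/d)\le CM\log n\cdot\P(S\in\mathcal B,\,S'\notin\mathcal B)$.
An exchange is one addition and one deletion, in either order. Integrating over
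level sets therefore gives, for every $F\ge0$,
\begin{equation}\label{eq:iso}
  V(F)\ge\frac{c}{\log n}\,\log\frac1{\P_j(F>0)}\;\E_jF .
\end{equation}

\subsection*{Standard component estimates}

Put $k=\lfloor n^{0.01}\rfloor$. Call a graph \emph{typical} if its maximum
degree is at most $\log^4n$, one component has $\theta n\pm n^{3/4}$ vertices,
and the other components $\Gamma$ satisfy $|\Gamma|\le k$ and
$\sum|\Gamma|^2\le(\kappa/\lambda+o(1))n$. We use three standard facts.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item For fixed $\delta'>0$, with probability $1-e^{-\Omega(n)}$, the largest
component of $\G(n,M)$ has $(\theta\pm\delta')n$ vertices and
$(1-(1-\theta)^2)M\pm\delta'n$ edges, and every other component has at most
$\delta'n$ edges. This holds for any bounded mean degree, with $\theta=0$ if
$\lambda\le1$.
\item Each of $\G(n,M)$ and $\G(n,M+1)$ is typical with probability at least
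$1-\exp(-\log^4n)$.
\item If $2j\le(1-c)r$, then $\E\sum|\Gamma|^2=O(r)$ in $\G(r,j)$. If $r\le n$
and $2j\le(1+n^{-0.2})r$, then with probability $1-n^{-\omega(1)}$ no component
of $\G(r,j)$ has more than $n^{0.9}$ edges.
\end{enumerate}
For (R1), condition on the degrees and use the exponential bounds of \cite{BR}.
Fact (R3) follows from the usual branching process comparison and Chernoff
bounds for the exploration \cite[Chap.~5]{JLR}. For (R2), fact (R1) leaves a
subcritical graph outside the giant, whose component sizes have exponential
tails. The sums of $|\Gamma|$ and $|\Gamma|^2$ over components of order at most
$k$ change by $O(k^2)$ under an exchange, so Azuma's inequality concentrates
them at their branching process values.

By (R1), we may fix $\delta\in(0,\varepsilon/10)$ and
$c_2,\delta_2\in(0,1)$, with $\delta_2\le c_2\varepsilon/10$, so that the
following hold for $j\in\{M,M+1\}$. Here $\xi=M+1-e-r/2$ is a function of the
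type.
\begin{align}
  \P_j(w>0\mid\C)&\le e^{-c_2n} &&\text{if } e\le\delta_2n,\label{eq:smallroot}\\
  \P_j(\text{an outside component has at least $\varepsilon n/2$ edges}\mid\C)
  &\le e^{-cn} &&\text{if }\xi\le3\delta n.\label{eq:norival}
\end{align}
In the first case the outside is uniformly supercritical. In the second, either
it has fewer than $\varepsilon n/2$ edges, or $r\ge\sqrt\delta\,n$ and its mean
degree is at most $1+6\sqrt\delta$.

Finally, let $\hat a=a\one\{m>k\}$ and $\hat b=b\one\{m>k\}$. The function
$\hat a$ is increasing. On typical graphs, $w=(1/\theta+o(1))\one\{m>k\}$.

\section{A Flow Near the Root}\label{sec:local}

\begin{proposition}[Boundary of an increasing event]\label{prop:local}
For every $\delta_1>0$ there is $c>0$ with the following property for large $n$.
If $\pi=\E_M\hat a\ge\exp(-2\log^3n)$ and $\E_M\hat b\ge\delta_1$, then
$V(\hat a)\ge(\kappa+c)\pi$.
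\end{proposition}

\begin{proof}
We may assume $V(\hat a)\le(\kappa+1)\pi$. By (R2), atypical graphs contribute
$o(\pi)$ to all expectations below.

\proofstep{Step 1: Weights on the breadth-first tree.}
Put $\nu=\lambda\theta$, so that $\mu+\nu=\lambda$ and
$\mu=\nu/(e^\nu-1)\ge1-\nu/2$. For $D\ge1$, let
\[
  \alpha_D=\frac\kappa\lambda\sum_{j\ge1}\frac{\nu^jD!}{(D+j)!},
  \qquad \gamma_D=\frac{1-\mu}{\nu}\,\alpha_D\le\frac{\alpha_D}2 .
\]
The series gives $\lambda\alpha_D=(D/\nu)\lambda\alpha_{D-1}-\kappa$, and
$(D+1)\alpha_D$ decreases in $D$. Hence, for $D\ge2$,
\begin{equation}\label{eq:alpha}
  \lambda\alpha_1=1,\qquad
  \lambda\alpha_D=D\alpha_{D-1}+\kappa D\gamma_{D-1}-\kappa,\qquad
  D\gamma_{D-1}\le1/\lambda .
\end{equation}

Fix an integer $R>\kappa$. Let $T(G)$ be the breadth-first tree of the ball of
radius $3R$ about $u$, where each vertex takes as parent its least neighbor in
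the preceding layer. A vertex is \emph{live} if it or a descendant has depth $3R$,
and \emph{dead} otherwise. For live $v$, let $D_v$ be its number of live
children, and let $F_v$ be the number of vertices in the subtrees of its dead
children. The \emph{stem} of $v$ is the path that starts at $v$ and moves to the
live child for as long as there is exactly one. Its length is $\ell(v)$.

Set $g_1=1$ and $g_D=\gamma_{D-1}$ for $D\ge2$. Set $W(u)=1$ and
$W(v')=W(v)g_{D_v}$ for each live child $v'$ of $v$. For $R<s\le2R$, define edge
weights as follows, provided $u$ is live. The stem edges of $u$ get weight $1$.
For each live $v$ of depth less than $s$, with $D=D_v$:
\begin{itemize}
\item the $F_v$ edges leading to or lying in its dead subtrees get
$W(v)\alpha_D$;
\item if $D\ge2$, the edges to its live children get $W(v)\alpha_{D-1}$, and the
stem edges of those children get $W(v)\gamma_{D-1}$.
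\end{itemize}
No edge is named twice. All other weights are zero. Let $\varphi(G,f)$ be the
average over $s$ of the weight of $f$. Off the stem of $u$ we have
$\varphi\le1/\lambda$.

\proofstep{Step 2: The divergence.}
Let $H$ be typical with $m>k$. Balls of bounded radius in $H$ have
polylogarithmic size, so $u$ is live. Put
\[
  \Del(H)=\sum_{f\in H}\varphi(H,f),\qquad
  \Add(H)=p\sum_{f\notin H}\varphi(H+f,f).
\]
We first compute with one value of $s$. Pairs with both ends within distance
$7R$ of $u$ contribute $o(1)$ to $\Add$. Any other pair of positive weight joins a
vertex $z$ of $T(H)$ to a distant vertex $x$. It adds one branch at $z$, and that
branch is live if $x$ is in the giant. Let $v$ be live of depth less than $s$.
The pairs with $z=v$ contribute $\lambda W(v)\alpha_{D_v}$. For each $z$ in a dead
subtree of $v$, they contribute at most
$W(v)(\mu\alpha_{D_v}+\nu\gamma_{D_v})=W(v)\alpha_{D_v}$. The error is
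$O(n^{-1/4})$ for each $z$, and other vertices $z$ contribute nothing. The terms
containing $F_v$ thus cancel, and
\[
  \Del(H)-\Add(H)\ge\ell(u)-\sum_{\operatorname{depth}(v)<s}W(v)\Theta(v)-o(1),
\]
where all sums run over live vertices, $v'$ runs over the live children of $v$,
and
\[
  \Theta(v)=\lambda\alpha_{D_v}
  -\one\{D_v\ge2\}\Bigl(D_v\alpha_{D_v-1}+\gamma_{D_v-1}\sum_{v'}\ell(v')\Bigr).
\]
By \eqref{eq:alpha}, $\ell(v)-\kappa=\Theta(v)+g_{D_v}\sum_{v'}(\ell(v')-\kappa)$.
Telescoping turns the lower bound into
\[
  \kappa+\sum_{\operatorname{depth}(v)=s}W(v)(\ell(v)-\kappa)-o(1).
\]

Now $W(v)$ is the probability that $v$ is visited by a walk from $u$ that moves
from a vertex with $D$ live children to each of them with probability $g_D$, and
otherwise dies. By \eqref{eq:alpha}, this walk visits on average at most
$\lambda/(\lambda-1)$ vertices with $D\ge2$. A visited vertex of depth at most
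$2R$ with $\ell<\kappa$ is followed by such a vertex within $\kappa$ steps.
Averaging over $s$, we get $\Del(H)-\Add(H)\ge\kappa-C/R-o(1)$, with $C$
independent of $R$.

A uniform new edge meets $T(H)$ with probability $n^{-1+o(1)}$, so
$\E_{M+1}[\hat a\Del]\ge\E_M[\hat a\Del]-o(\pi)$. By \eqref{eq:double},
\[
  \E_{M+1}\sum_{f\in G}\varphi(G,f)\bigl(\hat a(G)-\hat a(G-f)\bigr)
  \ge(\kappa-C/R-o(1))\pi .
\]
Let $V'$ be the part of $V(\hat a)$ coming from edges off the stem of $u$. Then
\begin{equation}\label{eq:Vprime}
  V(\hat a)\ge(\kappa-C/R-o(1))\pi+(1-1/\lambda)V'.
\end{equation}

\proofstep{Step 3: A path from the complement to the event.}
It remains to prove $V'\ge c\pi$ with $c$ independent of $R$, since we may then
take $R$ large in \eqref{eq:Vprime}. We use random paths, in the manner of
\cite{JS}.

By \eqref{eq:double},
$\E_M[\hat a\deg u]\le\E_{M+1}[\hat a\deg u]\le V(\hat a)+pn\pi\le C\pi$.
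Take independent $H,H'\sim\G(n,M)$. Let $\mathcal E$ be the event that both are
typical, that $\deg u\le d$ in both, and that $\hat a(H)=\hat b(H')=1$. For a large
constant $d$ we have $\P(\mathcal E)\ge\pi\delta_1/5$.

Let $v_1,\dots,v_t$ be independent uniform vertices, where $t$ is a large constant.
Starting from $H'$, for each $i$ in turn add $uv_i$ and delete a uniform remaining
edge of $H'$. The result is $H'_0\cup S$, where $S$ is the star of new edges.
Obtain $H_0\cup S$ from $H$ in the same way. Then pass from $H'_0\cup S$ to
$H_0\cup S$ by alternately adding an edge of $H_0\setminus H'_0$ and deleting an edge
of $H'_0\setminus H_0$, both in uniform order.

Given $\mathcal E$, with probability $1-o(1)$ the vertices $u,v_1,\dots,v_t$ are at
mutual distance more than $7R$ in $H\cup H'$. We restrict to this event. At any
step, let $G$ be the graph with $M+1$ edges and let $f$ be the edge just added or
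about to be deleted. By symmetry, $G$ without its star edges is uniform before
any restriction is imposed. Also $\deg_Gu\le2d+t$, so there are boundedly many
ways to identify the star edges. Hence the restricted law of $(G,f)$ is at most
$C(d,t)$ times the uniform law on such pairs. In particular, $\hat a$ drops on the
way from $H$ to $H_0\cup S$ with probability $O(V(\hat a)/M)=o(\pi)$. So, given
$\mathcal E$, with probability $1-o(1)$ some addition on the path from $H'$ to
$H_0\cup S$ changes $\hat a$ from $0$ to $1$.

We check that, with conditional probability at least $1/3$, no added edge lies on
the stem of $u$. With probability $1-o(1)$ the first $t$ deletions miss $T(H')$. Then
$u$ keeps an old live child, and no $uv_i$ is a stem edge when it is added. Divide
the remaining steps into $q=q(\varepsilon)$ nearly equal intervals, so that at least
$(1+\varepsilon)n/2$ nonstar edges are present throughout each interval. Given their
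number, these edges form a uniform graph. By (R1) it has a component of order at
least $cn$, except with probability $e^{-\Omega(n)}$. The $v_i$ are independent of
these $q$ components. For large $t$, each component contains two of them with
probability at least $1/2$. In that case $u$ has two live children at every step,
and its stem is empty.

There are at most $M+t$ additions, so
$\pi\delta_1/20\le(M+t)\,C(d,t)\,V'/(M+1)$. Neither $d$ nor $t$ depends on $R$.
\end{proof}

\begin{corollary}\label{cor:middle}
Fix $\delta_1>0$. If $\E_M[wa]\ge\exp(-\log^3n)$ and $\E_M\hat b\ge\delta_1$, then
\eqref{eq:goal} holds for large $n$.
\end{corollary}

\begin{proof}
For typical $H$ and $G=H+f$,
\[
  w(G)a(G)-w(H)a(H)=w(G)\bigl(\hat a(G)-\hat a(H)\bigr)-\hat a(H)\bigl(w(H)-w(G)\bigr).
\]
There are $m|\Gamma|$ pairs joining $\C$ to an outside component $\Gamma$, and each
lowers $w$ by at most $w(H)|\Gamma|/m$. Thus, as long as the root component remains
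the unique component with the most edges,
\begin{equation}\label{eq:relocate}
  p\sum_{f\notin H}\bigl(w(H)-w(H+f)\bigr)_+\le p\,w(H)\sum_\Gamma|\Gamma|^2 .
\end{equation}
For typical $H$ this is at most $(\kappa+o(1))/\theta$. Therefore
\[
  \theta(M+1)\bigl(\E_{M+1}[wa]-\E_M[wa]\bigr)
  \ge(1-o(1))V(\hat a)-(\kappa+o(1))\E_M\hat a,
\]
which is positive by Proposition~\ref{prop:local}.
\end{proof}

\section{Rare Increasing Events}\label{sec:up}

\begin{proposition}\label{prop:up}
If $\pi=\E_M[wa]\le\exp(-\log^3n)$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Suppose $\E_{M+1}[wa]<\pi$. Then the decreases of $wa$ under edge addition make up at
least half of $V(wa)$. By \eqref{eq:iso},
\begin{equation}\label{eq:Llower}
  \mathcal L:=p\,\E_M\Bigl[a(H)\sum_{f\notin H}\bigl(w(H)-w(H+f)\bigr)_+\Bigr]
  \ge\frac{c\,\pi\log(1/\pi)}{\log n}.
\end{equation}
Every $H$ has a nonedge $f$ with $w(H+f)\ge1$, so $\E_Ma\le N\pi$. Call $H$
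\emph{clear} if $e>\delta_2n$ and no outside component has more than $n^{0.9}$ edges.
We claim that
\begin{equation}\label{eq:clear}
  \P_M(wa>0,\ H\text{ not clear})\le n^{-\omega(1)}\E_Ma .
\end{equation}

Condition on $\C$ and put $j=M-e$. If $e\le\delta_2n$, use \eqref{eq:smallroot}. If
$e>\delta_2n$ and either $j\le n^{0.9}$ or $2j\le(1+n^{-0.2})r$, use (R3). For each
remaining type, delete a fixed set of $q$ vertices other than $u$. Direct counting
shows that the probability of this type is then multiplied by
\[
  \frac{\binom{n-q-1}{m-1}}{\binom{n-1}{m-1}}\cdot
  \frac{\binom{\binom r2+mq}{j}}{\binom{\binom r2}{j}}
  \ \ge\ \prod_{i<q}\frac{r-i}{n-1-i}\cdot\Bigl(1+\frac{mq}{\binom r2}\Bigr)^{j}.
\]
If $r<n^{0.9}$, take $q=1$. The factor is at least
$n^{-1}(1+n^{-0.8})^{n^{0.9}}$. Otherwise take $q=\lceil r^2n^{-1.22}\rceil$. Since
$m\ge c\sqrt n$, we have $rm\ge cn^{1.5}$, and the logarithm of the factor is at least
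\[
  \frac{qm}{r}\bigl(n^{-0.2}-O(n^{-0.22})\bigr)\ge cn^{0.08}.
\]
Given its type, the root component has the same law up to isomorphism with or
without the deletion. If it lies in $\mathcal A$ after the deletion, then $a=1$. This
proves \eqref{eq:clear}, as there are $O(n^2)$ types.

Graphs that are not clear thus contribute $o(\pi)$ to $\mathcal L$. For clear graphs,
\eqref{eq:relocate} applies and gives $\mathcal L\le Cn^{0.9}\pi$. By
\eqref{eq:Llower}, $\pi\ge\exp(-n^{0.95})$. Now (R1) lets us discard all types except
those whose outside has mean degree at most $(1+\mu)/2$. For these, given $\C$, we
have $\E\sum|\Gamma|^2=O(n)$ by (R3), and $w=n/m$ with probability $1-o(1)$. So
\eqref{eq:relocate} gives $\mathcal L=O(\pi)$, contrary to \eqref{eq:Llower}.
\end{proof}

\section{Adding an Edge That Avoids Bridges}\label{sec:bridges}

Let $1\le J\le n$. The \emph{far side} of a bridge of $\C$ is the side not containing
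$u$. An edge $f$ of $G$ is \emph{bad} if it is a bridge of $\C$, its far side has at
least $J$ edges, and $\xi(G-f)\ge\delta n$. All other edges are \emph{good}. Let
$B(G)$ be the number of bad edges.

\begin{proposition}[Weights for the new edge]\label{prop:weights}
There are constants $\eta,K>0$ and numbers $y(H,f)\in[\eta,K]$ such that
$\sum_{f\notin H}y(H,f)\le N$ for every $H$ with $M$ edges, and
\[
  \sum_{f\in G\text{ good}}y(G-f,f)\ge M+\eta B(G)-Kn/J
\]
for every $G$ with $M+1$ edges.
\end{proposition}

\begin{proof}
\proofstep{Step 1: The exploration.}
Let $\tau=\delta\varepsilon/10$. We choose a large constant $Y_*$ and then a large
integer $L$. Put
\[
  h(q)=\min\{1,(1+\delta/4)^{L-q}\},\qquad \Phi(q)=\sum_{j\ge q}h(j).
\]
Color each edge of a graph \emph{heavy} with probability $\tau$ and \emph{light}
otherwise, independently. The heavy edges are known from the start. Explore with a
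queue that initially holds $u$. In the \emph{turn} of the first vertex $v$ of the
queue, test for a light edge each pair joining $v$ to another queued vertex, and then
each pair joining $v$ to an unseen vertex, in the order of the labels. Newly found
vertices join the queue at once. At the end of the turn, $v$ leaves the queue and is
\emph{processed}. If the queue is empty, \emph{restart} by queueing the unseen end of
the first heavy edge from a processed vertex to an unseen one. Stop if there is none.

Let $Q$ be the queue length, let $Z$ be the number of untested pairs, and let $I$ be
$M+1$ minus the number of heavy edges and of light edges found so far. Keep a number
$Y$, initially $1$. A tested pair of queued vertices receives weight $Y$. A tested
pair with an unseen end receives weight $Y(1-h(Q))$, and $Y$ is then multiplied by
$1+h(Q)/(Z-1)$. Here $Q$ and $Z$ are taken just before the test. Also stop, before any
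test, if $Y>Y_*$ or
\begin{equation}\label{eq:stop}
  2I<\#\{\text{unseen vertices}\}+\delta n .
\end{equation}
On stopping, give weight $Y$ to every untested pair. The weight already assigned plus
$YZ$ always equals $N$. Hence the weights sum to $N$, and they lie in $[0,2Y_*]$.

Let $y(H,f)$ be $\tau$ plus $1-\tau$ times the expected weight of $f$ in the
exploration of $H$. If $f$ is a light edge of $G$, the explorations of $G$ and $G-f$
agree until the weight of $f$ is assigned. So the sum in the proposition is the
expectation of
\[
  S=\#\{\text{heavy good edges}\}+(\text{total weight of the light good edges})
\]
in the exploration of $G$. There $I$ is the number of untested light edges. With
probability $1-e^{-\Omega(n)}$ at most $\delta n/4$ edges are heavy, and we assume
this.

\proofstep{Step 2: A potential.}
Let $\Psi$ be the weight of the light edges found so far, plus $Y(I-\Phi(Q))$. A test
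changes $\Psi$ by exactly $(\Delta Y)(I-\Phi(Q))$, with $I,Q$ taken after the test.
A restart raises $\Psi$ by $Y\ge1$.

Consider a completed turn that starts with $r_0$ unseen vertices and has $Q=q$ just
before its vertex leaves. The departure lowers $\Psi$ by
$Yh(q-1)\le(1+\delta/4)Yh(q)$. Turns with $q>\log^2n$ lose $o(1)$ in total. If
$q\le\log^2n$, then throughout the turn
\[
  \binom{r_0}2\le Z\le\binom{r_0+q}2,\qquad Z\ge I\ge\frac{r_0-q+\delta n}2-1 .
\]
Hence $r_0\ge c\sqrt n$, and $Y$ changes by a factor $1+o(1)$. The $r_0$ tests of
unseen vertices have $h(Q)\ge h(q)$, so together they raise $\Psi$ by at least
$(1+\delta-o(1))Yh(q)$. The turn therefore gains at least $\delta h(q)/2$. At the end,
the total weight of all light edges is at least $\Psi$, and so at least
\begin{equation}\label{eq:potential}
  \#\{\text{light edges}\}-\Phi(1)-1+\#\{\text{restarts}\}
  +\frac\delta2\,\#\{\text{completed turns with }q\le L\}.
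\end{equation}

\proofstep{Step 3: Paying for the bad edges.}
Suppose first that we stop because $Y>Y_*$. Then $Z\le N/Y_*$, so at most
$n/\sqrt{Y_*}+2$ vertices are unprocessed. They span all of the at least
$\delta n/2-1$ untested light edges, and the bridges among these form a forest. For
large $Y_*$, we get $S\ge Y_*\delta n/4\ge2(M+1)$.

Now suppose we stop for another reason. Let $f$ be bad, and consider a time when its
far side is entirely unseen. Every edge not in the root component of $G-f$ is heavy or
untested. So is the parent edge, in a fixed spanning tree of that component, of each
of its unseen vertices. Since $\xi(G-f)\ge\delta n$, condition \eqref{eq:stop} fails.
Thus every bad edge is crossed before we stop. In particular, each heavy bad edge is
used in a restart, which follows a turn with $q=1$. The restart and half the gain of
that turn give it a credit of $1+\delta/4$ in \eqref{eq:potential}.

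Order the bad edges by $f<f'$ if $f'$ lies on the far side of $f$. Maximal elements
have disjoint far sides. This order is therefore a forest with at most $(M+1)/J$
leaves, and it splits into at most $2(M+1)/J$ maximal unbranched chains. The heavy edges
cut each chain into runs of light edges. Call a run \emph{exceptional} if it contains
an end of its chain or is longer than $L_0=\delta L/(8Y_*)$.

Any other run lies between heavy edges $f<f'$ of its chain and has weight at most
$\delta L/4$. Let $D$ be the far side of $f$ minus the far side of $f'$. These sets are
disjoint for different runs. If the run has positive weight, one of its edges was found
with $Q>L$. The queue then lies in $D$, and it empties before $f'$ is used. So $D$
contains vertices whose turns have $q=L,L-1,\dots,1$. The unused halves of their gains
pay for the run. In both cases, then,
\[
  S\ge M-\Phi(1)+\frac\delta4\,\#\{\text{heavy bad edges}\}
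  -2Y_*\,\#\{\text{edges in exceptional runs}\}.
\]
The last count has expectation at most $2(1-\tau)^{L_0/2}B(G)+4(M+1)/(\tau J)$.
Taking $L$ large proves the proposition with $\eta=\tau\delta/8$.
\end{proof}

\begin{corollary}\label{cor:weights}
For $F\ge0$, put $\mathcal D(F)=\E_{M+1}\sum_{f\text{ good}}(F(G)-F(G-f))_+$. Then
\[
  pN\,(\E_MF-\E_{M+1}F)\ge\eta V(F)-C\,\mathcal D(F)-C(n/J)\,\E_{M+1}F .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:double}, $pN\,\E_MF\ge\E_{M+1}\sum_fy(G-f,f)F(G-f)$. Write
$\Delta=F(G)-F(G-f)$. For good $f$ the summand is at least
$y(G-f,f)F(G)+\eta|\Delta|-2K\Delta_+$. For bad $f$ it is at least
$\eta|\Delta|-\eta F(G)$. Apply Proposition~\ref{prop:weights} and $pN=M+O(1)$.
\end{proof}

\section{Rare Decreasing Events}\label{sec:down}

Throughout this section, $\beta=\E_{M+1}[wb]$.

\begin{proposition}\label{prop:down}
There is a constant $\delta_1>0$ such that, if \eqref{eq:goal} fails and
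$\beta\ge\exp(-n^{0.95})$, then $\E_M\hat b\ge\delta_1$.
\end{proposition}

\begin{proof}
\proofstep{Step 1: The boundary is small.}
Take $J=\theta n/2$. Suppose that $G$ and all the graphs $G-f$ satisfy (R1) with a small
$\delta'$. If deleting $f$ removes $u$ from the giant, then $f$ is bad. Otherwise the
deletion does not decrease $wb$. Hence $\mathcal D(wb)\le e^{-\Omega(n)}$, and
Corollary~\ref{cor:weights} gives $V(wb)\le C\beta$. By \eqref{eq:iso},
$\beta\ge n^{-C}$. On typical graphs $\hat b=\one\{wb>0\}$, so
\begin{equation}\label{eq:Vb}
  V(\hat b)\le C\pi,\qquad\text{where }\pi=\E_{M+1}\hat b\ge n^{-C}.
\end{equation}
As $|\E_M\hat b-\pi|\le V(\hat b)/(M+1)$, it suffices to prove $\pi\ge c$.

Run breadth-first search from $u$ in $\G(n,M+1)$ for $k$ turns, testing only pairs with
an unseen end. Let $X_i$ be the number of vertices found in turn $i$, with $X_i=0$ once
the search has died. These numbers determine whether $m>k$. Let
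$g_i=\E[\hat b\mid X_1,\dots,X_i]$, so that $g_0=\pi$. By symmetry, also revealing the
labels does not change $g_i$. Let $\Q=\P_{M+1}(\,\cdot\mid\hat b=1)$. We abandon the
search if it finds more than $\sqrt n$ vertices, which has $\Q$-probability $o(1)$ by
(R2).

\proofstep{Step 2: A lower bound for $g_k$.}
Condition on an outcome of the search with $m>k$. The other edges form a uniform
$j$-subset of the untested pairs, for some $j$, and $\hat b$ decreases in them. By
\eqref{eq:shadow}, their contribution to $V(\hat b)$ is at least
$jg_k(g_k^{-1/j}-1)\ge g_k\log(1/g_k)$. Hence $\E_\Q\log(1/g_k)\le C$ by \eqref{eq:Vb},
and $g_k\ge c$ with $\Q$-probability at least $2/3$.

\proofstep{Step 3: An upper bound for $g_k$.}
Condition on the first $i-1$ turns, with the search still running. Let
$p_j=\P(X_i=j)$, and let $g(j)$ be the value of $g_i$ when $X_i=j$. The law of $X_i$ is
hypergeometric. It satisfies $p_{j+1}/p_j\le C/(j+1)$, and $p_j$ is bounded below for
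each fixed $j$. Put
\[
  \Delta_i=\sum_j(j+1)p_{j+1}\,|g(j+1)-g(j)|.
\]
Given $X_i=j+1$, exchanging a uniform one of these $j+1$ edges for a uniform untested
nonedge produces the law given $X_i=j$. There are at least $N/2$ untested nonedges, so
$\E\sum_i\Delta_i\le4V(\hat b)\le C\pi$.

Write $g(j)-g(0)$ as a sum of increments. The bound on $p_{j+1}/p_j$ shows that
\[
  \sup_{l\ge1}\frac{\P(X_i\ge\max\{l,t\})}{l\,p_l}
\]
is bounded and tends to zero uniformly as $t\to\infty$. In particular
$|g_{i-1}-g(0)|\le C\Delta_i$, and
\[
  \sum_{j\ge t}p_j\,|g(j)-g_{i-1}|\le\epsilon_t\Delta_i\qquad(t\ge0)
\]
for constants $\epsilon_t\to0$. Under $\Q$, the conditional probability of $X_i=j$ is
$p_jg(j)/g_{i-1}$. With $\varrho_i=g_i/g_{i-1}$, it follows that
\[
  \E_\Q\sum_i(1-1/\varrho_i)_+\le C\epsilon_0,\qquad
  \Q(X_i\ge t\text{ and }\varrho_i>2\text{ for some }i)\le2C\epsilon_t .
\]
Fix $t$ large. If $X_i<t$, then $\varrho_i\le1/p_{X_i}$ is bounded. So, outside an event
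of $\Q$-probability at most $1/6$, all the $\varrho_i$ are bounded, and then
$\log\varrho_i\le C(1-1/\varrho_i)_+$. By Markov's inequality, $g_k\le C\pi$ with
$\Q$-probability at least $2/3$. Together with Step~2, this gives $\pi\ge c$.
\end{proof}

For still rarer events, several large components may compete for the most edges.

\begin{proposition}\label{prop:tiny}
If $\beta\le\exp(-n^{0.95})$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Suppose $\E_M[wb]<\beta$. For a type $(m,e)$, put
\[
  M'=M+1-e,\qquad x=\frac mn,\qquad z=\frac eM,\qquad \rho=\frac{M'}{M(1-x)^2}.
\]
Let $c_0=\delta\delta_2\varepsilon/40$. Define three cutoffs, each linear between the
stated ranges:
\begin{itemize}
\item $\zeta_0=1$ for $\xi\le\delta n$, and $\zeta_0=0$ for $\xi\ge2\delta n$;
\item $\chi_1=1$ for $\rho\le1+c_0$, and $\chi_1=0$ for $\rho\ge1+2c_0$;
\item $\chi_2=0$ for $e\le\delta_2n/2$, and $\chi_2=1$ for $e\ge\delta_2n$.
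\end{itemize}
Put $\zeta_2=(1-\zeta_0)\chi_1\chi_2$, $\zeta_1=1-\zeta_0-\zeta_2$, and $F_i=wb\zeta_i$.
We prove
\begin{equation}\label{eq:three}
  \E_MF_i\ge(1+cn^{-1/2})\,\E_{M+1}F_i-Cn^{-3/4}\beta\qquad(i=0,1,2).
\end{equation}
Summing these three inequalities gives a contradiction.

\proofstep{Step 1: The function $F_0$.}
Take $J=\lceil n^{1/4}\rceil$. Let $F_0(G)>0$, let $f$ be good, and put $H=G-f$. Either
$\xi(H)\le\xi(G)+J$ or $\xi(H)<\delta n$. Hence $\xi(H)\le3\delta n$ and
$\zeta_0(H)\ge\zeta_0(G)-J/(\delta n)$. The root component of $H$ has more than
$\varepsilon n/2$ edges. So $w(H)\ge w(G)$ unless the event in \eqref{eq:norival} occurs.
By \eqref{eq:norival}, the graphs $H$ with $b=1$ and $\xi\le3\delta n$ for which it
occurs have probability at most $2e^{-cn}\E_M[wb]$. Therefore
$\mathcal D(F_0)\le Cn^{1/4}\beta$. By \eqref{eq:iso},
$V(F_0)\ge n^{0.9}\,\E_{M+1}F_0$. Corollary~\ref{cor:weights} now gives
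\eqref{eq:three}.

\proofstep{Step 2: The function $F_1$.}
Fix a value of $\C$ with $\zeta_1>0$ and positive probability under $\P_{M+1}$. The
ratio of its probabilities under $\P_M$ and $\P_{M+1}$ is
\[
  \frac{M'(N-M)}{(\binom r2-M'+1)(M+1)}\ge(1-O(1/n))\rho .
\]
Moreover, $\E_M[w\mid\C]\ge\E_{M+1}[w\mid\C]$. If $\rho\ge1+c_0$, we gain a factor $1+c$.
Otherwise $e\le\delta_2n$ and $\rho\ge1-2\delta_2$. By \eqref{eq:shadow} and
\eqref{eq:smallroot}, the two conditional expectations then differ by a factor of at
least $\exp(c_2\varepsilon/2)$. We again gain a factor $1+c$.

\proofstep{Step 3: Two ways of adding an edge.}
On the support of $\zeta_2$ we have $M'\ge r/2+\delta n$, $\rho\le1+2c_0$, and
$e\ge\delta_2n/2$. Since $\rho\lambda(1-x)=2M'/r$ and $z\ge1-\rho(1-x)^2$, it follows that
\begin{equation}\label{eq:support}
  r\ge cn,\quad m\ge c\sqrt n,\quad \lambda(1-x)\ge1+\delta,\quad
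  z\ge(1-\delta/10)(2x-x^2).
\end{equation}
Changing $e$ by one changes $\zeta_2$ by $O(1/n)$.

Fix the vertex set $S$ of the root component. Let $\sum$ and $\sum'$ run over graphs
with this root vertex set and with $M+1$ and $M$ edges, respectively. Write
$\psi=b\zeta_2$, $F=F_2=w\psi$, and $\Upsilon=\sum wb$. Counting additions of an outside
edge gives
\begin{equation}\label{eq:outside}
  \binom r2{\sum}'F\ge\sum M'F+X,\qquad
  X={\sum_H}'\sum_{\substack{f\notin H\\f\text{ outside}}}\psi(H)\bigl(w(H)-w(H+f)\bigr).
\end{equation}
All terms of $X$ are nonnegative. Next, $\C$ has $\sigma=e-m+1$ edges off a spanning
tree. Deleting any one of them preserves $S$ and changes $w$ to the same value
$w^-\le w$. Hence
\begin{equation}\label{eq:inside}
  \binom m2{\sum}'F\ge\sum\sigma F-\Lambda-O(\Upsilon),\qquad
  \Lambda=\sum\sigma\psi\,(w-w^-).
\end{equation}
Put $t=(1-x)/(1+x)$. In Step~4 we prove
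\begin{equation}\label{eq:ties}
  t\Lambda\le X+O(\Upsilon).
\end{equation}
Add $t$ times \eqref{eq:inside} to \eqref{eq:outside}. We have $(1-x)^2+tx^2=t$ and
$1-t=2tm/r$. Therefore
\[
  \binom r2+t\binom m2\le\frac{tn^2}2,\qquad
  M'+t\sigma\ge t\Bigl(M+\frac{2m}r\bigl(M'-\tfrac r2\bigr)\Bigr)\ge t(M+2\delta m).
\]
As $t\ge c$, this gives $(n^2/2)\sum'F\ge(M+c\sqrt n)\sum F-O(\Upsilon)$. Sum over $S$,
divide by $\binom N{M+1}$, and use $pn^2/2=M+O(1)$. The result is \eqref{eq:three}.

\proofstep{Step 4: Ties.}
A graph contributes to $\Lambda$ only if the largest edge count of an outside component
is $e-1$ or $e$. Then $M'\ge M/2$, so $\rho\le1+2c_0$ forces $x\le0.3$. We assume this
from now on. A \emph{rival} is an outside component with exactly as many edges as $\C$.
Let $m_2$ be the total order of the rivals. We split $\Lambda$ into three parts.

First, suppose $G$ has no rival. Each of its $\sigma$ deletions gives a graph $H$ with
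rivals, and $w(G)-w(H)=w(H)m_2(H)/m$. Each $H$ arises at most $\binom m2$ times. This
part of $\Lambda$ is thus at most $\sum'F\,mm_2/2+O(\Upsilon)$. If $F(H)>0$ and $m_2>0$,
then $m_2\ge c\sqrt n$. At least $m_2(r-1)/2-M\ge mm_2/2$ outside nonedges then meet a
rival, and each makes $w$ zero. So this part is covered, up to $O(\Upsilon)$, by the
terms of $X$ with $w(H+f)=0$.

Second, suppose $G$ has rivals, all of order at least $m$. It contributes
$\sigma F(G)$. Deleting an edge of a rival $\Gamma$ raises $w$ by
$w(G)|\Gamma|/(m+m_2-|\Gamma|)\ge w(G)|\Gamma|/m_2$. Hence the terms of $X$ with $H+f=G$
sum to at least $eF(G)\ge\sigma F(G)$. These terms have $w(H+f)>0$. The first two parts
together are therefore at most $X+O(\Upsilon)$.

Third, let $\Lambda'$ be the part from graphs with a rival of order less than $m$. Fix
$\C$ with $\psi>0$ and a set $S'$ of fewer than $m$ outside vertices. Let $A_j$ and $A'_j$
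be the sums of $F$ over graphs, with $M+1$ and $M$ edges, that have root component $\C$
and in which $S'$ spans a component with $e-j$ edges. Let $X_j$ be the part of $X$ from the
latter graphs. Deleting a nonbridge in $S'$, and adding an edge outside $S\cup S'$, give
\[
  (\sigma-j)A_j\le\binom m2A'_{j+1},\qquad
  \Bigl(\binom{n-2m}2-M\Bigr)A'_{j+1}\le(M'-e+j+1)A_{j+1}+X_{j+1}.
\]
By \eqref{eq:support} and $x\le0.3$,
\[
  \frac\sigma M\ge z-\frac{2x}\lambda\ge x^2+\delta x\ge(1+3\delta)x^2,\qquad
  1-2z\le(1+\delta)(1-2x)^2 .
\]
In particular $\sigma\ge c\sqrt n$. For $j\le\log^2n$, we obtain
\[
  A_j\le\frac{1+2\delta}{1+3\delta}\,A_{j+1}
  +\frac{(1+o(1))\,x^2}{\sigma(1-2x)^2}\,X_{j+1}.
\]
Iterate this bound, multiply by $\sigma$, and sum over $S'$ and $\C$. The remainder is
$o(\Upsilon)$. A graph $H$ is counted for at most $(1+o(1))M'/e$ sets $S'$, and
$M'/e\le1.1(1-x)^2/(2x-x^2)$. Thus
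\[
  \Lambda'\le\frac{1.2\,x}{1-x}\cdot\frac{(1-x)^3}{(1-2x)^2(2-x)}\,X+O(\Upsilon).
\]
The second fraction increases on $[0,0.3]$ and is less than $1.3$ at $0.3$. Altogether
$\Lambda\le(1+2x/(1-x))X+O(\Upsilon)$, which is \eqref{eq:ties}.
\end{proof}

\section{Monotonicity of the Giant Component}

We can now prove the main result.

\begin{theorem}[Exact domination]\label{thm:main}
For every $\varepsilon>0$ there is $n_0$ such that, whenever $n\ge n_0$ and
$(1/2+\varepsilon)n\le M\le n/\varepsilon$,
\[
  \G^*(n,M)\preceq\G^*(n,M+1)\quad\text{in law}.
\]
\end{theorem}

\begin{proof}
Rooted embedding is a partial order on the finite set of isomorphism classes of
connected rooted graphs with at most $n$ vertices. By Strassen's theorem
\cite{Strassen}, two laws on a finite partially ordered set have a monotone coupling if
every increasing set is at least as likely under the second as under the first. It thus
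suffices to prove \eqref{eq:goal} for every $\mathcal A$.

Suppose that it fails. Proposition~\ref{prop:tiny} gives
$\E_{M+1}[wb]>\exp(-n^{0.95})$, so $\E_M\hat b\ge\delta_1$ by
Proposition~\ref{prop:down}. Proposition~\ref{prop:up} gives
$\E_M[wa]>\exp(-\log^3n)$. Corollary~\ref{cor:middle} now shows that \eqref{eq:goal}
holds after all.
\end{proof}

Composing these couplings realizes the uniformly rooted components, for all $M$ in
\eqref{eq:range}, as one increasing Markov chain.

\section{Two Counterexamples}

\begin{theorem}[Failure in sparse graphs]\label{thm:sparse}
There are constants $0<c<C$ such that, for every large $n$, the relation
\eqref{eq:question} fails in law for some $M\in[cn^{2/3},Cn^{2/3}]$.
\end{theorem}

\begin{proof}
Let $t_n(M)$ be the probability that the uniform root of $\G^*(n,M)$ lies on a triangle.
This is an increasing event. Suppose $16M^3/(3n^2)\to s\in(0,\infty)$. The expected
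number of triangle components is $(s+o(1))/(4n)$. The expected number of triangles in
larger components is $O(n^{-4/3})$.

Condition on a given triangle being a component. The number of tree components with
three edges converges to a Poisson variable $X$ of mean $s$ \cite{ER}. With probability
$1-o(1)$ there is no further component with three or more edges. Hence
\[
  n\,t_n(M)\longrightarrow\frac s4\,\E\frac3{3+4X}
  =\frac34\,\E\frac X{4X-1}=\frac3{16}\Bigl(1+\E\frac1{4X-1}\Bigr).
\]
At $s=4$ the last expectation is at least $e^{-4}(-1+4/3)>0$. It tends to zero as
$s\to\infty$. So the limit is smaller at some $s'>4$ than at $4$. For large $n$, the
function $t_n$ therefore decreases at some $M$ between the two corresponding values.
\end{proof}

\begin{theorem}[Failure of the pathwise relation]\label{thm:pathwise}
For every $\varepsilon>0$ and all large $n$, the relation \eqref{eq:question} does not
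hold pathwise for any $M$ in \eqref{eq:range}.
\end{theorem}

\begin{proof}
Let $d=\lfloor0.9\log n/\log\log n\rfloor$, and let $N_d(G)$ count the vertices of degree
at least $d$ in $G^*$. A given vertex has degree at least $d-1$ with probability
$n^{-0.9+o(1)}$. Add a uniform edge to a typical graph. The count $N_d$ can rise only if
the edge meets a vertex of degree $d-1$ or a small component containing a vertex of
degree at least $d$. It then rises by at most $k+2$. The giant gains a vertex with
probability at least $c$. So
\begin{equation}\label{eq:increments}
  \E_{M+1}N_d-\E_MN_d\le n^{-0.8},\qquad \E_{M+1}|G^*|-\E_M|H^*|\ge c .
\end{equation}

Also $\P_M(N_d=0)=n^{-\omega(1)}$. To see this, use independent edges of probability
$M/N$, and first expose all but a small fixed fraction of the vertices. With probability
$1-e^{-\Omega(n)}$ they contain a component of linear order. Each remaining vertex
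independently has at least $d$ neighbors in it with probability $n^{-0.9+o(1)}$.
Conditioning on $M$ edges costs only a polynomial factor.

Suppose that $H$ and $G$ are typical, $N_d(H)\ge1$, and $H^*\preceq G^*$. Then
$|G^*|\ge|H^*|$ and $N_d(G)/|G^*|\ge N_d(H)/|H^*|$. Hence
\[
  N_d(G)-N_d(H)\ge\one\{|G^*|>|H^*|\}\ge\frac{|G^*|-|H^*|}{2n^{3/4}} .
\]
Under a pathwise coupling this would hold with probability $1-n^{-\omega(1)}$. Taking
expectations contradicts \eqref{eq:increments}.
\end{proof}

\section{Concluding Remarks}

The question of Lyons, Peled, and Schramm has a negative answer as a statement about all
$M$. In law, it has a positive answer for large $n$ at every bounded mean degree that
stays away from the critical value from above. The example in Theorem~\ref{thm:sparse}
relies on ties between components with equally many edges. We do not know whether a
different treatment of ties restores domination for all $M$. Our proof does not cover
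the near-critical range or the range $M/n\to\infty$.

\section*{Data Availability Statement}
This work is theoretical and uses no data.

\end{document}
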